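\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{R}^{N\times n}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{n-1}}
\newcommand{\tx}[1]{\textnormal{\texttt{#1}}}
\newcommand{\data}{\tx{data}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\rr}{\varrho}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
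\DeclareMathOperator{\diver}{div}

\title{The sharp gap for integrals with Legendre $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35J60}
\keywords{Higher differentiability, $(p,q)$-growth, Nonuniform ellipticity}

\begin{document}

\begin{abstract}
We determine the exact range of exponents $2\le p<q$ for which vector valued minimizers of integrals with Legendre $(p,q)$-growth are higher differentiable. It is $1/p-1/q\le 1/(n-1)$, equality included, and we give a counterexample for every pair outside this range. This improves the condition $q<p(n-1)/(n-3)$ of De Filippis, Koch and Kristensen. Scalar minimizers are shown to be locally Lipschitz in the same range, and bounded scalar minimizers to be higher differentiable for all $p$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Prompted by the duality approach to nonuniform ellipticity of De Filippis \& Koch \& Kristensen \cite{dkk}, we study autonomous integrals
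\begin{equation}\label{fff}
\WW^{1,p}_{\loc}(\Omega,\R^N)\ni w\mapsto \F(w;\Omega):=\int_\Omega F(\nabla w)\dx
\end{equation}
on an open set $\Omega\subset\R^n$, $n\ge2$, whose integrand $F\in\CC^2(\M)$ has \emph{Legendre $(p,q)$-growth}:
\begin{equation}\label{leg}
(\mu^2+|z|^2)^{\frac{p-2}{2}}|\xi|^2\lesssim\langle F''(z)\xi,\xi\rangle\lesssim\Big(1+|F'(z)|^{\frac{q-2}{q-1}}\Big)|\xi|^2,\qquad 2\le p<q<\infty,\quad \mu\in[0,1].
\end{equation}
The first inequality measures the convexity of $F$, and the second that of its Fenchel conjugate. The class was introduced in \cite{dkk}. It contains the anisotropic models $|z|^p+\sum_i|ze_i|^{q_i}$, $p\le q_i\le q$, going back to Marcellini \cite{ma1,ma2}, and a large family of convex polynomials. We ask how far apart $p$ and $q$ can be before local minimizers, understood in the following sense, lose their regularity.

\begin{definition}
We call $u\in\WW^{1,p}_{\loc}(\Omega,\R^N)$ a local minimizer of $\F$ when $F(\nabla u)\in\LL^1_{\loc}(\Omega)$ and $\F(u;\Omega')\le\F(u+\varphi;\Omega')$ for every open $\Omega'\Subset\Omega$ and every $\varphi\in\WW^{1,p}_0(\Omega',\R^N)$.
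\end{definition}

Some restriction is needed. The examples of Giaquinta \cite{g}, Marcellini \cite{ma2} and Hong \cite{hong} show that scalar minimizers of integrals with $|z|^p\lesssim F(z)\lesssim 1+|z|^q$ can be unbounded unless
\begin{equation}\label{pq}
\frac1p-\frac1q\le\frac1{n-1}.
\end{equation}
Hirsch \& Sch\"affner \cite{hs} proved that \eqref{pq} does imply local boundedness in the scalar case, for convex integrands satisfying a doubling condition. The general results on the gradient require more. Marcellini \cite{ma2} obtained Lipschitz continuity of scalar minimizers for $q/p<1+2/n$, and Bella \& Sch\"affner \cite{bs,bs2} for $q/p<1+2/(n-1)$. For vector valued minimizers, higher differentiability was proved by Carozza \& Kristensen \& Passarelli di Napoli \cite{ckp} for $q/p<1+1/(n-1)$ without upper bounds on $F''$, and by Sch\"affner \cite{sch} for $q/p<1+2/(n-1)$, $n\ge3$, when $|F''(z)|\lesssim1+|z|^{q-2}$. We refer to \cite{bgs} for recent counterparts at linear growth.

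Under \eqref{leg}, the best result known to us is the main theorem of \cite{dkk}. It gives higher differentiability of gradient and stress for all $q$ if $n\in\{2,3\}$, while for $n\ge4$ it requires
\begin{equation}\label{old}
q<\frac{p(n-1)}{n-3},\qquad\text{that is,}\qquad \frac1p-\frac1q<\frac2p\cdot\frac1{n-1}.
\end{equation}
For $p=2$ this differs from \eqref{pq} by the borderline case, and for $p>2$ by a whole interval of exponents $q$, which is unbounded when $p\ge n-1$. Our main result closes this gap. We write
\begin{equation}\label{delta}
\delta:=\frac1p-\frac1q\in\Big(0,\frac12\Big),\qquad \vartheta:=(n-1)\delta,\qquad V_{\mu,\gamma}(z):=(\mu^2+|z|^2)^{\frac{\gamma-2}{4}}z,
\end{equation}
so that \eqref{pq} reads $\vartheta\le1$. The precise form \eqref{assf} of the assumptions on $F$ is given in Section \ref{sa}.

\begin{theorem}\label{hd}
Assume \eqref{assf} and \eqref{pq}, and let $u\in\WW^{1,p}_{\loc}(\Omega,\R^N)$ be a local minimizer of $\F$. Then
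\begin{equation}\label{concl}
\begin{gathered}
V_{\mu,p}(\nabla u),\ V_{1,q'}(F'(\nabla u))\in\WW^{1,2}_{\loc}(\Omega,\M),\\
\sum_{s=1}^n\langle\partial_sF'(\nabla u),\partial_s\nabla u\rangle\in\LL^1_{\loc}(\Omega)\quad\text{if }\mu>0.
\end{gathered}
\end{equation}
Moreover, there are $c\ge1$ and $\e_*\in(0,1)$, depending only on $(n,N,L,p,q)$, with the following property. Let $B\Subset\Omega$ be a ball of radius $r$, and put
$$
\mathcal D(u;B):=r^2\fint_{B/2}|\nabla V_{\mu,p}(\nabla u)|^2+|\nabla V_{1,q'}(F'(\nabla u))|^2\dx .
$$
\begin{itemize}
\item[(i)] If $\vartheta<1$, then
\begin{equation}\label{est1}
\mathcal D(u;B)\le c\Big(\fint_BF(\nabla u)+1\dx\Big)^{1+\frac{2\delta}{1-\vartheta}}.
\end{equation}
\item[(ii)] If $\vartheta=1$, then
\begin{equation}\label{est2}
\mathcal D(u;B)\le\exp(cK^4)\quad\text{for every $K\ge1$ such that}\quad\fint_B(F(\nabla u)-K)_+\dx\le\e_*.
\end{equation}
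\end{itemize}
\end{theorem}

The condition on $K$ in \eqref{est2} holds for all large $K$, so it is not a smallness assumption on $u$. In the degenerate case $\mu=0$, the theorem in \cite{dkk} also needs the hypothesis
\begin{equation}\label{extra}
|F''(z)|\lesssim|z|^{p-2}\Big(1+|F'(z)|^{\frac{q-p}{q-1}}\Big).
\end{equation}
We do not use it, and our constants are independent of $\mu$.

To illustrate the gain, take $F(z)=|z|^4+|ze_n|^q$. If $n=7$, the range $q<6$ in \eqref{old} becomes $q\le12$. If $n=5$, the restriction $q<8$ disappears. The integrand $|z|^2+|ze_n|^4$ in dimension $n=5$ is an instance of the borderline case. Sobolev embedding turns Theorem \ref{hd} into lower order information.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{hd}, let $n\ge3$. Then $|\nabla u|^p+|F'(\nabla u)|^{q'}\in\LL^{n/(n-2)}_{\loc}(\Omega)$, and $u\in\CC^{0,1-(n-2)/p}_{\loc}(\Omega,\R^N)$ if $p>n-2$. For $p\ge n-1$ both conclusions hold whatever the value of $q$.
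\end{corollary}

The range \eqref{pq} cannot be enlarged, for any choice of $n$, $N$, $p$ and $\mu$.

\begin{theorem}\label{cex}
Let $n\ge2$, $N\ge1$, $\mu\in[0,1]$, and let $2\le p<q<\infty$ violate \eqref{pq}. The integrand
\begin{equation}\label{model}
F(z):=\frac1p(\mu^2+|z|^2)^{\frac p2}+\frac1q|ze_n|^q
\end{equation}
satisfies \eqref{assf}, and also \eqref{extra} if $\mu=0$. The corresponding functional $\F$ has a local minimizer $u$ in $B_1(0)$ such that $V_{\mu,p}(\nabla u)\notin\WW^{1,2}_{\loc}(B_1(0),\M)$ and $u\notin\LL^\infty_{\loc}(B_1(0),\R^N)$.
\end{theorem}

For $N=1$, local Lipschitz continuity was obtained in \cite{dkk} under \eqref{old}. Here too the right condition is \eqref{pq}, its necessity being contained in Theorem \ref{cex}.

\begin{theorem}\label{scat}
Let $N=1$ and assume \eqref{assf} and \eqref{pq}. Every local minimizer $u$ of $\F$ belongs to $\WW^{1,\infty}_{\loc}(\Omega)$. If $B$ is a ball of radius $r$ with $2B\Subset\Omega$, then
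\begin{equation}\label{lip}
\nr{\nabla u}_{\LL^\infty(B/4)}\le c\Big(\fint_BF(\nabla u)+1\dx+\frac1r\osc_{2B}u\Big)^{\tx a},
\end{equation}
where $c\equiv c(n,L,p,q)$ and $\tx a\equiv\tx a(n,p,q)$.
\end{theorem}

Finally, in the scalar case unboundedness is the only obstruction to higher differentiability.

\begin{theorem}\label{bdd}
Let $N=1$ and assume \eqref{assf}, with arbitrary exponents $2\le p<q<\infty$. If a local minimizer $u$ of $\F$ is locally bounded, then \eqref{concl} holds, and $F(\nabla u)|F'(\nabla u)|^{\frac{q+2}{q-1}}\in\LL^1_{\loc}(\Omega)$.
\end{theorem}

For general $(p,q)$-growth, the theory of bounded minimizers rests on conditions such as $q<p+1$ or $q<p+2$, see \cite{choe,ckp1}. De Filippis \cite{df} has recently constructed bounded, non-Lipschitz minimizers of area type integrals whose ellipticity ratio grows faster than quadratically. The closest precedents of Theorem \ref{bdd} are the results of Bousquet \& Brasco \cite{bb} and Bousquet \& Brasco \& Leone \cite{bbl}. They need no bound on the gap and reach Lipschitz continuity, but rely on the orthotropic structure $\sum_i|z_i|^{p_i}$. We do not know whether the minimizers in Theorem \ref{bdd} are Lipschitz when \eqref{pq} fails.

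\subsection{Techniques}
We start from the monotonicity inequality of \cite{dkk}, by which the second variation controls the derivatives of both $V_{\mu,p}(\nabla u)$ and $V_{1,q'}(F'(\nabla u))$. In the proof of higher differentiability in \cite{dkk}, Sobolev's inequality is applied to the first field only, and the stress is estimated through the energy. We merge the two fields into a single function $U$, with $U^2\approx1+|\nabla u|^p+|F'(\nabla u)|^{q'}$. It satisfies the closed inequality
$$
\int\eta^2|\nabla U|^2\dx\lesssim\int U^{2+4\delta}|\nabla\eta|^2\dx ,
$$
in which the ellipticity ratio no longer appears. Following Bella \& Sch\"affner \cite{bs}, we choose $\eta$ so that the right-hand side can be interpolated on spheres. This settles the case $\vartheta<1$.

If $\vartheta=1$ the resulting inequality is linear in $\int|\nabla U|^2$. Truncating $U$ at a high level, as is done for $u$ in \cite{hs}, makes the coefficient small. That alone gives no bound, because the coefficient blows up as the radii approach each other. We therefore first prove a rate of decay for the tails of $U$. It comes from a superlinear estimate for finite differences, iterated along doubly exponential levels. The rate is only logarithmic, but it suffices to run a second iteration in which the truncation level changes with the radius.

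In the scalar case $F(\nabla u)$ is a subsolution of the linearized equation, as in Bernstein's method. The stress $\sigma=F'(\nabla u)$ satisfies $(\sigma\cdot\nabla)\sigma=F''(\nabla u)\nabla[F(\nabla u)]$, so the energy of this subsolution controls the derivative of $\sigma$ along itself. This is the only derivative that appears when the equation is tested with $u$ times a function of $\sigma$, and Theorem \ref{bdd} follows. Testing with $u$ times a function of the gradient is a classical device \cite{LU,choe}, and its combination with weighted Caccioppoli inequalities is in the spirit of \cite{bb}. For Theorem \ref{scat} we must pass back and forth between $F(\nabla u)$ and $U^2$, which need not be comparable. Each passage costs a power $1+\delta$, and under \eqref{pq} Sobolev's inequality gains more than that.

\subsubsection*{Outline of the paper}
Section \ref{pre} fixes notation and assumptions and prepares the cut-off functions. Section \ref{cd} contains the pointwise consequences of Legendre growth. Theorem \ref{hd} and Corollary \ref{cor} are proved in Section \ref{hdd}, Theorem \ref{cex} in Section \ref{sharp}, and Theorems \ref{scat} and \ref{bdd} in Section \ref{scalar}.

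\section{Preliminaries}\label{pre}
\subsection{Notation}
We set $\data:=(n,N,L,p,q)$. Unless stated otherwise, $c\ge1$ is a constant that depends only on $\data$ and may change at each occurrence, and the symbols $\lesssim$ and $\approx$ hide such constants. We write $B_\rr$ for the ball of radius $\rr$ centered at the origin, and $\gamma B$ for the ball concentric with $B$ whose radius is multiplied by $\gamma$. We also write $t':=t/(t-1)$, $t_+:=\max\{t,0\}$ and $\ell_\mu(z):=(\mu^2+|z|^2)^{1/2}$. For $h\in\R^n$ we put $f^h:=f(\cdot+h)$ and $\tau_hf:=f^h-f$.

\subsection{Structural assumptions}\label{sa}
We always suppose that $2\le p<q<\infty$, $\mu\in[0,1]$, $L>1$, and that $F\in\CC^2(\M)$ satisfies
\begin{equation}\label{assf}
\begin{cases}
\ L^{-1}\ell_\mu(z)^p\le F(z)\le L\ell_\mu(z)^p+L\ell_\mu(z)^q,\\[4pt]
\ L^{-1}\ell_\mu(z)^{p-2}|\xi|^2\le\langle F''(z)\xi,\xi\rangle,\qquad|F''(z)|\le L\Big(1+|F'(z)|^{\frac{q-2}{q-1}}\Big)
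\end{cases}
\end{equation}
for all $z,\xi\in\M$. These are the assumptions of \cite{dkk}, without \eqref{extra}.

\subsection{Functional analytic tools}
For $\gamma>1$, the standard equivalence
\begin{equation}\label{Vm}
|V_{\mu,\gamma}(z_1)-V_{\mu,\gamma}(z_2)|^2\approx(\mu^2+|z_1|^2+|z_2|^2)^{\frac{\gamma-2}{2}}|z_1-z_2|^2
\end{equation}
holds with constants depending only on $(n,N,\gamma)$. We use two iteration lemmas, see \cite[Lemmas 6.1 and 7.1]{giu}.

\begin{lemma}\label{iter}
\begin{itemize}
\item[(a)] Let $\Phi\colon[\rr_1,\rr_2]\to[0,\infty)$ be bounded, and let $T\ge0$, $\gamma>0$. If $\Phi(s)\le\frac12\Phi(t)+T(t-s)^{-\gamma}$ for all $\rr_1\le s<t\le\rr_2$, then $\Phi(\rr_1)\le c(\gamma)T(\rr_2-\rr_1)^{-\gamma}$.
\item[(b)] Let $C,D\ge1$ and $\kappa>0$. There is $\e\equiv\e(C,D,\kappa)>0$ such that every nonnegative sequence with $J_{i+1}\le CD^iJ_i^{1+\kappa}$ and $J_0\le\e$ tends to zero.
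\end{itemize}
\end{lemma}

By a \emph{cut-off for $(\rr_1,\rr_2)$} we mean a Lipschitz function $\eta\colon\R^n\to[0,1]$ that equals $1$ on $B_{\rr_1}$, vanishes outside $B_{\rr_2}$, and satisfies $|\nabla\eta|\le2/(\rr_2-\rr_1)$. The next lemma is a variant of the optimization in \cite{bs,hs}.

\begin{lemma}\label{cut}
Assume \eqref{pq}. Let $1/2\le\rr_1<\rr_2\le1$ and $d:=\rr_2-\rr_1$.
\begin{itemize}
\item[(a)] Given $g\in\LL^{q'}(B_{\rr_2})$ and $w\in\WW^{1,p}(B_{\rr_2},\R^N)$, there is a cut-off $\eta$ for $(\rr_1,\rr_2)$ such that
$$
\int|g||w||\nabla\eta|\dx\le cd^{-1-\delta}\nr{g}_{\LL^{q'}(B_{\rr_2})}\nr{w}_{\WW^{1,p}(B_{\rr_2})}.
$$
\item[(b)] Given $f\in\WW^{1,2}(B_{\rr_2})$, there is a cut-off $\eta$ for $(\rr_1,\rr_2)$ such that
$$
\int|f|^{2+4\delta}|\nabla\eta|^2\dx\le cd^{-2-2\delta}\nr{f}_{\WW^{1,2}(B_{\rr_2})}^{2\vartheta}\nr{f}_{\LL^2(B_{\rr_2})}^{2(1+2\delta-\vartheta)}.
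$$
\end{itemize}
\end{lemma}

\begin{proof}
Given nonnegative $f_1,f_2\in\LL^1(B_{\rr_2})$, let $I$ be the set of radii $\rr\in(\rr_1,\rr_2)$ such that
\begin{equation}\label{good}
\int_{\partial B_\rr}f_i\dH\le\frac4d\int_{B_{\rr_2}}f_i\dx,\qquad i=1,2.
\end{equation}
Chebyshev's inequality gives $|I|\ge d/2$. Hence $\eta(x):=|I|^{-1}|I\cap(|x|,\infty)|$ is a cut-off for $(\rr_1,\rr_2)$, and for $\phi\ge0$ and $m\in\{1,2\}$ we have
\begin{equation}\label{good2}
\int\phi|\nabla\eta|^m\dx\le(2/d)^{m-1}\operatorname*{ess\,sup}_{\rr\in I}\int_{\partial B_\rr}\phi\dH .
\end{equation}

For (a), take $f_1=|g|^{q'}$ and $f_2=|w|^p+|\nabla w|^p$. By \eqref{pq}, $\WW^{1,p}(\partial B_\rr)$ embeds into $\LL^q(\partial B_\rr)$, uniformly for $\rr\in[1/2,1]$. Thus $\int_{\partial B_\rr}|g||w|\dH\le c\nr{g}_{\LL^{q'}(\partial B_\rr)}\nr{w}_{\WW^{1,p}(\partial B_\rr)}$ for a.e.\ $\rr$. We conclude by \eqref{good}, \eqref{good2} and $1/q'+1/p=1+\delta$.

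For (b), take $f_1=f^2$ and $f_2=f^2+|\nabla f|^2$. On $\partial B_\rr$, the Gagliardo--Nirenberg inequality $\nr{f}_{\LL^s}\le c\nr{f}_{\WW^{1,2}}^\lambda\nr{f}_{\LL^2}^{1-\lambda}$ holds whenever $\lambda=(n-1)(1/2-1/s)\in[0,1)$. For $s=2+4\delta$ we have $\lambda=2\vartheta/s<1$. Therefore
$$
\int_{\partial B_\rr}|f|^{2+4\delta}\dH\le c\Big(\int_{\partial B_\rr}f_2\dH\Big)^{\vartheta}\Big(\int_{\partial B_\rr}f_1\dH\Big)^{1+2\delta-\vartheta}
$$
for a.e.\ $\rr$, and we conclude in the same way.
\end{proof}

\section{Growth conditions and convex duality}\label{cd}
No relation between $p$ and $q$ is needed in this section. For an integrand $F\in\CC^2(\M)$ we set
\begin{equation}\label{def}
b(z):=\ell_1(F'(z))^{\frac1{q-1}},\qquad V(z):=\big(V_{\mu,p}(z),V_{1,q'}(F'(z))\big),\qquad U:=\ell_1(V),\qquad G:=1+F.
\end{equation}
We say that $F$ is \emph{normalized}, with constant $\Lambda\ge1$, if for all $z,\xi\in\M$
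\begin{equation}\label{norm}
F(0)=0,\qquad F'(0)=0,\qquad\Lambda^{-1}\ell_\mu(z)^{p-2}|\xi|^2\le\langle F''(z)\xi,\xi\rangle\le\Lambda b(z)^{q-2}|\xi|^2.
\end{equation}

It is enough to prove Theorems \ref{hd}, \ref{scat} and \ref{bdd} for normalized integrands with $\Lambda\equiv\Lambda(\data)$. Indeed, \eqref{assf} and convexity give $|F(0)|+|F'(0)|\le c$. Hence $\tilde F(z):=F(z)-F(0)-\langle F'(0),z\rangle$ is normalized, and it has the same local minimizers as $F$. Both $F$ and $\tilde F$ are bounded below by $|z|^p/c$, so $1+\tilde F\approx1+F$. In particular $(\tilde F-2cK)_+\le c(F-K)_+$ for $K\ge1$. Finally, by \eqref{Vm} the increments of $V_{1,q'}\circ F'$ and of $V_{1,q'}\circ\tilde F'$ are comparable. From now on, except in Section \ref{sharp}, all integrands are normalized with $\Lambda\equiv\Lambda(\data)$.

The following monotonicity inequality is due to \cite[Section 3]{dkk}. We include its short proof.

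\begin{lemma}\label{mono}
For $z_1,z_2\in\M$, let $D:=\langle F'(z_1)-F'(z_2),z_1-z_2\rangle$. Then
\begin{equation}\label{mon}
|z_1-z_2|^p+|V(z_1)-V(z_2)|^2\le cD,\qquad|F'(z_1)-F'(z_2)|^2\le c\,(b(z_1)+b(z_2))^{q-2}D.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the lower bound in \eqref{norm} along $[z_1,z_2]$ gives $(\mu^2+|z_1|^2+|z_2|^2)^{(p-2)/2}|z_1-z_2|^2\le cD$. This controls $|z_1-z_2|^p$ and, by \eqref{Vm}, the increment of $V_{\mu,p}$.

Since $F$ is strictly convex and superlinear, $F'$ is a homeomorphism of $\M$. Its inverse $(F^*)'$ is of class $\CC^1$ away from $F'(0)=0$, and for $\xi=F'(z)\neq0$ we have
$$
(F^*)''(\xi)=F''(z)^{-1}\ge\Lambda^{-1}\ell_1(\xi)^{\frac{2-q}{q-1}}\,\mathrm{Id}=\Lambda^{-1}\ell_1(\xi)^{q'-2}\,\mathrm{Id}.
$$
Let $\xi_i:=F'(z_i)$. If $0\notin[\xi_1,\xi_2]$, integration along this segment yields
$$
D\ge\Lambda^{-1}\max\{\ell_1(\xi_1),\ell_1(\xi_2)\}^{q'-2}|\xi_1-\xi_2|^2 .
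$$
As $Nn\ge2$, this extends to all pairs by continuity. It gives the second inequality in \eqref{mon} and, by \eqref{Vm}, controls the increment of $V_{1,q'}\circ F'$.
\end{proof}

\begin{lemma}\label{point}
At every $z\in\M$ we have $1\le b\le1+\Lambda|z|$, and
\begin{gather}
|z|^p+b^q\approx U^2\lesssim G\le1+\langle F'(z),z\rangle\lesssim U^{2(1+\delta)},\label{p1}\\
b^{q-2}|z|^2\lesssim U^{2+4\delta},\label{p2}\\
G\lesssim b^{2q-2},\qquad U^{2-4/p}\lesssim b^{q-2}.\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{norm}, $|b'|\le b^{2-q}\cdot\Lambda b^{q-2}=\Lambda$, and $b(0)=1$. This gives the first claim. The equivalence $U^2\approx|z|^p+b^q$ follows from the definitions. It implies $|z|\lesssim U^{2/p}$ and $b\lesssim U^{2/q}$, hence \eqref{p2}. By \eqref{norm} and convexity,
\begin{equation}\label{chain}
|z|^p\lesssim F(z)\le\langle F'(z),z\rangle\le|z|\,b^{q-1}\lesssim U^{2(1+\delta)}.
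\end{equation}
To complete \eqref{p1} we show that $b^q\lesssim G$. We may suppose $|F'(z)|\ge1$, so that $|F'(z)|\ge b(z)^{q-1}/2$. Let $\nu:=F'(z)/|F'(z)|$ and $t:=b(z)/(2^{q-1}\Lambda)$. On the segment $[z-t\nu,z]$ we have $b\le2b(z)$, so Taylor's formula gives
$$
0\le F(z-t\nu)\le F(z)-\tfrac12tb(z)^{q-1}+\tfrac12\Lambda(2b(z))^{q-2}t^2=F(z)-\frac{b(z)^q}{2^{q+1}\Lambda}.
$$

Finally, \eqref{chain} shows that $|z|\lesssim b^{(q-1)/(p-1)}\le b^{q-1}$, whence $G\lesssim b^{2q-2}$. Moreover $U^{2-4/p}\lesssim|z|^{p-2}+b^{q-2q/p}\lesssim b^{q-2}$, because $(p-2)/(p-1)\le(q-2)/(q-1)$.
\end{proof}

\section{Higher differentiability in the sharp range}\label{hdd}
Let $u$ be a local minimizer and $B=B_r(x_0)\Subset\Omega$. Replacing $u$ by $u(x_0+r\,\cdot)/r$, we may assume that $B=B_1$.

\subsection{Approximation scheme}\label{as}
We use the customary regularization, as in \cite{dkk}. Let $\tilde u_j$ be mollifications of $u$ at scales tending to zero, and set
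$$
\gamma_j:=\frac1j\Big(1+\int_{B_1}\ell_1(\nabla\tilde u_j)^q\dx\Big)^{-1},\qquad F_j(z):=F(z)+\gamma_j(\ell_1(z)^q-1).
$$
Let $u_j$ be the unique minimizer of $\F_j(w):=\int_{B_1}F_j(\nabla w)\dx$ in $\tilde u_j+\WW^{1,q}_0(B_1,\R^N)$.

\begin{lemma}\label{app}
The integrands $F_j$ are normalized, with a constant depending only on $\data$. Along a subsequence,
\begin{equation}\label{conv}
u_j\to u\ \text{ in }\WW^{1,p}(B_1,\R^N),\qquad\nabla u_j\to\nabla u\ \text{ a.e.},\qquad F_j(\nabla u_j)\to F(\nabla u)\ \text{ in }\LL^1(B_1).
\end{equation}
\end{lemma}

\begin{proof}
The two summands in $F_j'(z)=F'(z)+q\gamma_j\ell_1(z)^{q-2}z$ have nonnegative scalar product. Thus $|F_j'(z)|\ge\max\{|F'(z)|,\gamma_j|z|^{q-1}\}$. Since $\gamma_j\le1$, we obtain
$$
|F_j''(z)|\lesssim\ell_1(F'(z))^{\frac{q-2}{q-1}}+(\gamma_j|z|^{q-1})^{\frac{q-2}{q-1}}\lesssim\ell_1(F_j'(z))^{\frac{q-2}{q-1}}.
$$
The other requirements in \eqref{norm} are clear.

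Minimality, Jensen's inequality and the choice of $\gamma_j$ give $\limsup\F_j(u_j)\le\limsup\F_j(\tilde u_j)\le\F(u;B_1)$. So a subsequence of $u_j$ converges weakly in $\WW^{1,p}$ to some $\hat u\in u+\WW^{1,p}_0(B_1,\R^N)$, and
$$
\F(u;B_1)\le\F(\hat u;B_1)\le\liminf\F(u_j;B_1)\le\limsup\F_j(u_j)\le\F(u;B_1).
$$
By strict convexity $\hat u=u$, and both $\F(u_j;B_1)$ and $\F_j(u_j)$ tend to $\F(u;B_1)$. Integrating \eqref{mon} we find $|z_1-z_2|^p\lesssim F(z_1)+F(z_2)-2F((z_1+z_2)/2)$. Together with lower semicontinuity along $(u_j+u)/2$, this yields strong convergence in $\WW^{1,p}$. We pass to a subsequence with $\nabla u_j\to\nabla u$ a.e. The nonnegative functions $F_j(\nabla u_j)$ then converge to $F(\nabla u)$ a.e., and so do their integrals. Hence they converge in $\LL^1$.
\end{proof}

By Lemma \ref{point}, $\gamma_j\ell_1(z)^{q-2}|\xi|^2\le\langle F_j''(z)\xi,\xi\rangle\le c\,\ell_1(z)^{q-2}|\xi|^2$. Minimizers of such nondegenerate integrals with standard growth solve the Euler--Lagrange system and belong to $\WW^{2,2}_{\loc}$, and also to $\WW^{1,\infty}_{\loc}$ if $N=1$, see \cite[Chapter 8]{giu}.

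We therefore prove a priori estimates for an arbitrary normalized integrand $F$ and a map $v$ with
\begin{equation}\label{els}
v\in\WW^{1,q}(B_1,\R^N)\cap\WW^{2,2}_{\loc}(B_1,\R^N),\qquad\int_{B_1}\langle F'(\nabla v),\nabla w\rangle\dx=0\quad\text{for all }w\in\WW^{1,q}_0(B_1,\R^N),
\end{equation}
and apply them afterwards to the pairs $(F_j,u_j)$. The letters $b,V,U,G$ now stand for the functions in \eqref{def} evaluated at $\nabla v$. We also put
\begin{gather*}
\sigma:=F'(\nabla v),\qquad D_h:=\langle\tau_h\sigma,\tau_h\nabla v\rangle,\qquad\tx e:=\sum_{s=1}^n\langle F''(\nabla v)\partial_s\nabla v,\partial_s\nabla v\rangle,\\
\tx E:=\int_{B_1}U^2\dx,\qquad\tx H(\rr):=\int_{B_\rr}U^2+\tx e\dx,\qquad\tx Y(k,\rr):=\int_{B_\rr}(U-k)_+^2\dx .
\end{gather*}
Note that $b\in\LL^q(B_1)$, $\sigma\in\LL^{q'}(B_1,\M)$, and $|B_1|\le\tx E<\infty$. A subscript $j$ marks the quantities associated with $(F_j,u_j)$.

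\subsection{A Caccioppoli inequality for gradient and stress}

\begin{lemma}\label{cacc}
Let $v$ satisfy \eqref{els}. Then $V,U\in\WW^{1,2}_{\loc}(B_1)$, and
\begin{equation}\label{grad}
|\nabla U|^2\le|\nabla V|^2\le c\,\tx e\qquad\text{a.e. in }B_1 .
\end{equation}
For every nonnegative Lipschitz function $\eta$ with compact support in $B_1$,
\begin{equation}\label{cac}
\int\eta^2\tx e\dx\le c\int b^{q-2}|\nabla v|^2|\nabla\eta|^2\dx .
\end{equation}
In particular, $\tx H(\rr)<\infty$ for $\rr<1$.
\end{lemma}

\begin{proof}
For small $h$, we test the equation $\diver\tau_h\sigma=0$ with $\eta^2\tau_hv$. By \eqref{mon},
$$
\int\eta^2D_h\dx\le2\int\eta|\tau_h\sigma||\tau_hv||\nabla\eta|\dx\le c\int\eta D_h^{1/2}(b+b^h)^{\frac{q-2}2}|\tau_hv||\nabla\eta|\dx ,
$$
and therefore
$$
\int\eta^2D_h\dx\le c\int(b+b^h)^{q-2}|\tau_hv|^2|\nabla\eta|^2\dx .
$$
Take $h=te_s$, divide by $t^2$, and let $t\to0$. The right-hand side converges, because $b^h\to b$ and $\tau_hv/t\to\partial_sv$ in $\LL^q_{\loc}$. As $|\tau_hV|^2\le cD_h$, it follows that $V\in\WW^{1,2}_{\loc}$. Along a sequence $t\to0$ we have $\tau_hV/t\to\partial_sV$ and $\tau_h\nabla v/t\to\partial_s\nabla v$ a.e., and hence $D_h/t^2\to\langle F''(\nabla v)\partial_s\nabla v,\partial_s\nabla v\rangle$ a.e. This gives \eqref{grad}, and Fatou's lemma gives \eqref{cac}.
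\end{proof}

\begin{proposition}\label{sub}
Assume \eqref{pq} and \eqref{els}. For $k\ge0$ and $1/2\le s<t\le3/4$,
\begin{equation}\label{key}
\tx H(s)\le\frac{c\,\tx Y(k,3/4)^{1+2\delta-\vartheta}}{(t-s)^3}\,\tx H(t)^\vartheta+\frac{ck^{2+4\delta}}{t-s}+\tx E .
\end{equation}
If $\vartheta<1$, then $\tx H(1/2)\le c\,\tx E^{1+\frac{2\delta}{1-\vartheta}}$.
\end{proposition}

\begin{proof}
Let $\eta$ be the cut-off for $(s,t)$ given by Lemma \ref{cut}(b) for $f=(U-k)_+$. By \eqref{cac} and \eqref{p2},
$$
\int_{B_s}\tx e\dx\le c\int U^{2+4\delta}|\nabla\eta|^2\dx\le c\int f^{2+4\delta}|\nabla\eta|^2\dx+\frac{ck^{2+4\delta}}{t-s}.
$$
Since $\nr{f}^2_{\WW^{1,2}(B_t)}\le c\,\tx H(t)$ by \eqref{grad}, and $2+2\delta\le3$, we obtain \eqref{key}. If $\vartheta<1$, we take $k=0$ and apply Young's inequality to get
$$
\tx H(s)\le\tfrac12\tx H(t)+c(t-s)^{-\frac3{1-\vartheta}}\tx E^{1+\frac{2\delta}{1-\vartheta}}.
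$$
Lemma \ref{iter}(a) completes the proof.
\end{proof}

\subsection{The borderline case}\label{border}
To use \eqref{key} with $\vartheta=1$ we need a rate of decay for $\tx Y(k,3/4)$ as $k\to\infty$. The first step is an estimate for finite differences that is superlinear in $\tx Y$. Put $\kappa:=p'/q'-1$, which is positive because $p<q$.

\begin{lemma}\label{diff}
Assume \eqref{pq} and \eqref{els}. Let $3/4\le\rr_1<\rr_2\le1$, $d:=\rr_2-\rr_1$, $|h|\le d/2$ and $k\ge1$. Then
$$
\int_{B_{\rr_1}}|\tau_hU|^2\dx\le cd^{-3}\Big(\tx Y(k,\rr_2)^{1+\kappa}+k^2\tx E|h|\Big).
$$
\end{lemma}

\begin{proof}
Write $\Phi(s):=\int_{B_s}D_h\dx$, $Z:=(U-k)_+$ and $\tx Y:=\tx Y(k,\rr_2)$. Let $\rr_1\le s<t\le\rr_1+d/2$, so that $B_t+h\subset B_{\rr_2}$. By \eqref{p1}, $|\sigma|\le b^{q-1}\lesssim U^{2/q'}$. Hence
$$
|\tau_h\sigma|\le c(g+k^2),\qquad\text{where}\qquad g:=Z^{2/q'}+(Z^h)^{2/q'},\qquad\nr{g}_{\LL^{q'}(B_t)}\le2\tx Y^{1/q'}.
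$$
By \eqref{mon} and $|\nabla v|+|\nabla v|^p\lesssim U^2$, we also have
$$
\nr{\tau_hv}^p_{\WW^{1,p}(B_t)}\le c\,\Phi(t)+c|h|^p\tx E,\qquad\nr{\tau_hv}_{\LL^1(B_t)}\le c|h|\tx E .
$$
Let $\eta$ be the cut-off for $(s,t)$ given by Lemma \ref{cut}(a) for $g$ and $w=\tau_hv$. Testing $\diver\tau_h\sigma=0$ with $\eta\tau_hv$, we find
\begin{align*}
\Phi(s)&\le\int|\tau_h\sigma||\tau_hv||\nabla\eta|\dx\le\frac{c\,\tx Y^{1/q'}}{(t-s)^{1+\delta}}\big(\Phi(t)+|h|^p\tx E\big)^{1/p}+\frac{ck^2\tx E|h|}{t-s}\\
&\le\frac12\Phi(t)+\frac c{(t-s)^3}\Big(\tx Y^{p'/q'}+k^2\tx E|h|\Big).
\end{align*}
In the last step we used Young's inequality and $(1+\delta)p'\le3$. The claim follows from Lemma \ref{iter}(a) and $|\tau_hU|^2\le|\tau_hV|^2\le cD_h$.
\end{proof}

\begin{lemma}\label{tail}
Assume \eqref{pq} and \eqref{els}. There are $\e_0\in(0,1)$ and $k_*\ge2$, depending only on $\data$, such that if
\begin{equation}\label{small}
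k_0\ge\max\{k_*,\tx E\}\qquad\text{and}\qquad\tx Y(k_0,1)\le\e_0,
\end{equation}
then $\tx Y(k_0^i,3/4)\le c\,i^{-4(n-1)}$ for every integer $i\ge1$.
\end{lemma}

\begin{proof}
Set $m:=2n+1$. Let $\rr_1,\rr_2,d$ be as in Lemma \ref{diff}, and let $k\ge k_0$ satisfy $k^{-4}\le d/2$. For $x\in B_{\rr_1}$, denote by $\bar U(x)$ the average of $U$ on the ball with center $x$ and radius $k^{-4}$. If $k_*$ is large in terms of $n$, then
$$
\bar U(x)\le c(n)k^{2n}\tx E^{1/2}\le c(n)k^{2n+1/2}\le k^m .
$$
Thus $(U-k^m)_+\le|U-\bar U|$ in $B_{\rr_1}$. By Jensen's inequality and Lemma \ref{diff},
\begin{equation}\label{step}
\tx Y(k^m,\rr_1)\le\sup_{|h|\le k^{-4}}\int_{B_{\rr_1}}|\tau_hU|^2\dx\le cd^{-3}\Big(\tx Y(k,\rr_2)^{1+\kappa}+\frac1k\Big).
\end{equation}

For $l\ge0$ let $k_l:=k_0^{m^l}$, $r_l:=3/4+2^{-l-2}$ and $Y_l:=\tx Y(k_l,r_l)$. Since $k_l\ge k_*^{l+1}\ge2^{l+1}$, we have $k_l^{-4}\le(r_l-r_{l+1})/2$. So \eqref{step} applies and gives
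$$
Y_{l+1}\le c_18^l\big(Y_l^{1+\kappa}+k_*^{-l-1}\big),\qquad c_1\equiv c_1(\data)\ge1 .
$$
We choose, in this order,
$$
\theta:=\min\{8^{-1/\kappa},m^{-4(n-1)}\},\qquad\e_0:=\Big(\frac\theta{2c_1}\Big)^{1/\kappa},\qquad k_*\ge\frac{16c_1}{\e_0\theta}.
$$
If $Y_l\le\e_0\theta^l$, then both $c_18^lY_l^{1+\kappa}$ and $c_18^lk_*^{-l-1}$ are at most $\e_0\theta^{l+1}/2$. By \eqref{small} and induction, $Y_l\le\e_0\theta^l$ for all $l$. Given $i\ge1$, pick $l$ with $m^l\le i<m^{l+1}$. Then
$$
\tx Y(k_0^i,3/4)\le Y_l\le m^{-4(n-1)l}\le(m/i)^{4(n-1)},
$$
as claimed.
\end{proof}

\begin{proposition}\label{crit}
Assume $\vartheta=1$, \eqref{els} and \eqref{small}. Then $\tx H(1/2)\le\exp(ck_0^4)$.
\end{proposition}

\begin{proof}
For $i\ge1$ let $t_i:=3/4-1/(4i)$, so that $t_1=1/2$ and $t_{i+1}-t_i\ge1/(8i^2)$. We apply \eqref{key} with $s=t_i$, $t=t_{i+1}$ and $k=k_0^i$. As $1+2\delta-\vartheta=2/(n-1)$, Lemma \ref{tail} bounds the coefficient of $\tx H(t_{i+1})$ by $c\,i^6i^{-8}$. Hence
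$$
\tx H(t_i)\le c_2i^{-2}\,\tx H(t_{i+1})+c_2i^2k_0^{4i},\qquad c_2\equiv c_2(\data).
$$
After $l$ iterations,
$$
\tx H(1/2)\le\frac{c_2^l}{(l!)^2}\,\tx H(3/4)+\sum_{i=1}^l\frac{i^2(c_2k_0^4)^i}{((i-1)!)^2}.
$$
The first term tends to zero as $l\to\infty$, because $\tx H(3/4)<\infty$. The sum is at most $\exp(ck_0^4)$.
\end{proof}

\subsection{Proof of Theorem \ref{hd}}
We state the passage to the limit separately, since it does not use \eqref{pq} and is needed again in Section \ref{scalar}.

\begin{lemma}\label{limit}
Suppose that $\tx H_j(1/2)\le T$ for all large $j$. Then $\nr{V(\nabla u)}^2_{\WW^{1,2}(B_{1/2})}\le cT$. If $\mu>0$, then $\nabla u$ and $F'(\nabla u)$ are weakly differentiable in $B_{1/2}$, and $\sum_s\langle\partial_sF'(\nabla u),\partial_s\nabla u\rangle\in\LL^1(B_{1/2})$.
\end{lemma}

\begin{proof}
By \eqref{grad}, $\nr{V_j}^2_{\WW^{1,2}(B_{1/2})}\le cT$, and by \eqref{conv}, $V_j\to V(\nabla u)$ a.e. This proves the first claim.

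Let $\mu>0$. Since $F_j''\ge F''\ge\Lambda^{-1}\mu^{p-2}\,\mathrm{Id}$, we have $u_j\rightharpoonup u$ in $\WW^{2,2}(B_{1/2},\R^N)$. By Egorov's theorem, outside a set of arbitrarily small measure the matrices $F''(\nabla u_j)$ converge uniformly to $F''(\nabla u)$, and the limit is bounded. Weak lower semicontinuity on such sets, followed by monotone convergence, gives
$$
\sum_{s=1}^n\int_{B_{1/2}}\langle F''(\nabla u)\partial_s\nabla u,\partial_s\nabla u\rangle\dx\le\liminf_{j\to\infty}\int_{B_{1/2}}\tx e_j\dx\le T.
$$
By \eqref{Vm}, $|\tau_hF'(\nabla u)|\lesssim(b(\nabla u)+b(\nabla u^h))^{(q-2)/2}|\tau_hV(\nabla u)|$, and $b(\nabla u)\in\LL^q(B_1)$ by \eqref{p1}. H\"older's inequality then shows that $F'(\nabla u)\in\WW^{1,q'}(B_{1/2},\M)$. Finally, $\partial_sF'(\nabla u)=F''(\nabla u)\partial_s\nabla u$ a.e., by the chain rule on almost every line.
\end{proof}

By \eqref{p1}, $U_j^2\le c_0(1+F_j(\nabla u_j))$ with $c_0\equiv c_0(\data)$. If $\vartheta<1$, then Proposition \ref{sub}, \eqref{conv} and Lemma \ref{limit} give \eqref{est1}.

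Let $\vartheta=1$. Choose $\e_*\in(0,1)$ with $c_0|B_1|\e_*<\e_0$, and let $K$ be as in \eqref{est2}. By \eqref{conv}, $\tx E_j\le cK$ for large $j$. If $k_0^2\ge2c_0K$, then
$$
(U_j-k_0)_+^2\le(U_j^2-k_0^2)_+\le c_0(F_j(\nabla u_j)-K)_+ ,
$$
so $\tx Y_j(k_0,1)\le\e_0$ for large $j$, again by \eqref{conv}. Thus \eqref{small} holds for all large $j$ with $k_0=cK$ and a suitable $c\equiv c(\data)$. Proposition \ref{crit} and Lemma \ref{limit} give \eqref{est2}.

In both cases \eqref{concl} follows from Lemma \ref{limit}, since the ball $B\Subset\Omega$ was arbitrary. \qed

\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{hd} and Sobolev's inequality, $U(\nabla u)\in\LL^{2n/(n-2)}_{\loc}(\Omega)$, which is the first claim. If $p>n-2$, then $np/(n-2)>n$, and Morrey's embedding gives the second. If $p\ge n-1$, then \eqref{pq} holds for every $q$. \qed

\section{Failure beyond the threshold}\label{sharp}
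Here we prove Theorem \ref{cex}. The singular profile is modeled on those of Giaquinta \cite{g}, Marcellini \cite{ma2} and Hong \cite{hong}. We use it as a barrier, and we choose the codimension of its singular set so that the blow-up is incompatible with higher differentiability. In this section $c$ depends only on $(n,N,p,q)$.

\subsection{The integrand}
Let $F$ be given by \eqref{model}. It is of class $\CC^2$, and
$$
|F'(z)|\ge\max\{|z|^{p-1},|ze_n|^{q-1}\},\qquad\ell_\mu(z)^{p-2}\,\mathrm{Id}\le F''(z)\le c\big(\ell_\mu(z)^{p-2}+|ze_n|^{q-2}\big)\mathrm{Id}.
$$
These bounds give \eqref{assf}, and \eqref{extra} when $\mu=0$. The value $F(z)$ does not increase if all rows of $z$ but the first are replaced by zero. So $(u,0,\dots,0)$ is a local minimizer whenever $u$ is a scalar one, and we may assume $N=1$.

\subsection{A singular subsolution}
Put
$$
a:=\frac1\delta=\frac{pq}{q-p},\qquad\gamma:=\frac p{q-p},\qquad m:=\lfloor a\rfloor+1 .
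$$
Since \eqref{pq} fails, $2<a<n-1$. Therefore
\begin{equation}\label{expo}
3\le m\le n-1,\qquad m-1\le a<m,\qquad\gamma q=(\gamma+1)p=a .
\end{equation}
Write $y:=(x_1,\dots,x_m)$, and for $\lambda\ge1$ let $\psi(x):=\lambda e^{x_n}|y|^{-\gamma}$. In $B_1\setminus\{y=0\}$ we have
$$
\partial_n\psi=\psi,\qquad\ell_\mu(\nabla\psi)\le c\lambda|y|^{-\gamma-1},\qquad|\nabla^2\psi|\le c\lambda|y|^{-\gamma-2}.
$$
By \eqref{expo}, $F(\nabla\psi)\le c\lambda^q|y|^{-a}$ is integrable on $B_1$, and $\psi\in\WW^{1,p}(B_1)$. As $\gamma(q-1)=(\gamma+1)(p-1)+1=a-\gamma$, for $y\ne0$ we obtain
$$
\diver F'(\nabla\psi)=(q-1)\psi^{q-1}+\diver\big(\ell_\mu(\nabla\psi)^{p-2}\nabla\psi\big)\ge\big(c^{-1}\lambda^{q-1}-c\lambda^{p-1}\big)|y|^{\gamma-a}.
$$
We fix $\lambda$ so large that the right-hand side is nonnegative, and claim that
\begin{equation}\label{subs}
\int_{B_1}\langle F'(\nabla\psi),\nabla\varphi\rangle\dx\le0\qquad\text{whenever }0\le\varphi\in\WW^{1,p}_0(B_1)\text{ and }\partial_n\varphi\in\LL^q(B_1).
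\end{equation}

Suppose first that $\varphi\in\CC^\infty_c(B_1)$. Multiply it by a smooth function $0\le\zeta_\e(y)\le1$ that vanishes for $|y|\le\e$, equals $1$ for $|y|\ge2\e$, and has $|\nabla\zeta_\e|\le c/\e$. Inequality \eqref{subs} holds for $\zeta_\e\varphi$. Since $\partial_n\zeta_\e=0$, the term containing $\nabla\zeta_\e$ is $O(\e^{m-1-(\gamma+1)(p-1)})=O(\e^{m-a+\gamma})$, and it vanishes as $\e\to0$.

A general $\varphi$ is extended by zero, dilated so that its support becomes compact in $B_1$, and mollified. The approximations are nonnegative and converge in $\WW^{1,p}$, and their $x_n$-derivatives converge in $\LL^q$. As $\ell_\mu(\nabla\psi)^{p-1}\in\LL^{p'}(B_1)$ and $\psi^{q-1}\in\LL^{q'}(B_1)$, the claim follows.

\subsection{Proof of Theorem \ref{cex}}
Let $u$ be the unique minimizer of $\F(\cdot\,;B_1)$ in $\psi+\WW^{1,p}_0(B_1)$. It has finite energy and is a local minimizer in $B_1$. The function $\varphi:=(\psi-u)_+$ is admissible in \eqref{subs}, so convexity gives $\F(\psi-\varphi;B_1)\ge\F(\psi;B_1)$. Since $u+\varphi=\max\{u,\psi\}$ and $\psi-\varphi=\min\{u,\psi\}$,
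$$
\F(u+\varphi;B_1)=\F(u;B_1)+\F(\psi;B_1)-\F(\psi-\varphi;B_1)\le\F(u;B_1).
$$
By uniqueness $\varphi=0$. Thus $u\ge\psi$, and $u$ is unbounded near the origin.

Suppose that $V_{\mu,p}(\nabla u)$ is of class $\WW^{1,2}$ near the origin. For almost every small $(x_{m+1},\dots,x_n)$, consider the slice $\bar u(y):=u(y,x_{m+1},\dots,x_n)$ on a small ball $B'\subset\R^m$ centered at $0$. Sobolev's inequality in $B'$, applied to the slice of $V_{\mu,p}(\nabla u)$, gives $\nabla\bar u\in\LL^{pm/(m-2)}(B',\R^m)$. By \eqref{expo}, the exponent $s:=pm/a=m/(\gamma+1)$ lies in $(1,m)$ and is smaller than $pm/(m-2)$. Hence $\bar u\in\WW^{1,s}(B')\subset\LL^{m/\gamma}(B')$. This contradicts $\bar u\ge e^{-1}|y|^{-\gamma}$. \qed

\section{The scalar case}\label{scalar}
Let $N=1$. We keep the notation of Section \ref{as}, and assume that $v$ satisfies \eqref{els} and belongs to $\WW^{1,\infty}_{\loc}(B_1)$, as every $u_j$ does. Then $\sigma,b,G,U\in\WW^{1,2}_{\loc}\cap\LL^\infty_{\loc}$. We write $A:=F''(\nabla v)$ and $|\xi|_A:=\langle A\xi,\xi\rangle^{1/2}$, so that $|\xi|_A^2\le\Lambda b^{q-2}|\xi|^2$. Differentiating \eqref{els} gives
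\begin{equation}\label{elsd}
\int\langle A\nabla\partial_sv,\nabla w\rangle\dx=0,\qquad s=1,\dots,n,
\end{equation}
for all $w\in\WW^{1,2}(B_1)$ with compact support. By the chain rule and the symmetry of $\nabla^2v$,
\begin{equation}\label{id}
\nabla G=\sum_{s=1}^n\sigma_s\nabla\partial_sv,\qquad\sum_{s=1}^n\sigma_s\partial_s\sigma=A\nabla G .
\end{equation}

\subsection{Caccioppoli inequalities for powers of the energy density}

\begin{lemma}\label{pow}
Let $\eta\ge0$ be Lipschitz with compact support in $B_1$. For every $\alpha>1$,
\begin{align}
\int\eta^2G^{\alpha-2}|\nabla G|_A^2\dx&\le\frac{4\Lambda}{(\alpha-1)^2}\int G^\alpha b^{q-2}|\nabla\eta|^2\dx,\label{c1}\\
\int\eta^2G^{\alpha-2/p}\,\tx e\dx&\le c(\data,\alpha)\int G^\alpha b^{q-2}|\nabla\eta|^2\dx.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi:=\eta^2G^{\alpha-1}$. We test \eqref{elsd} with $\varphi\sigma_s$ and sum over $s$. By \eqref{id},
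$$
\int\langle A\nabla G,\nabla\varphi\rangle\dx=-\int\varphi\operatorname{tr}\big((A\nabla^2v)^2\big)\dx=-\int\varphi\,|A^{1/2}\nabla^2v\,A^{1/2}|^2\dx\le0 .
$$
Hence $(\alpha-1)\int\eta^2G^{\alpha-2}|\nabla G|_A^2\dx\le2\int\eta G^{\alpha-1}|\nabla G|_A|\nabla\eta|_A\dx$, and \eqref{c1} follows from the Cauchy--Schwarz inequality.

Next let $\beta:=\alpha-2/p>0$. We test \eqref{elsd} with $\eta^2G^\beta\partial_sv$ and sum over $s$, obtaining
$$
\int\eta^2G^\beta\tx e\dx\le\int|\nabla v|\,\tx e^{1/2}\big(\beta\eta^2G^{\beta-1}|\nabla G|_A+2\eta G^\beta|\nabla\eta|_A\big)\dx .
$$
By the Cauchy--Schwarz inequality and $|\nabla v|^2\lesssim G^{2/p}$,
$$
\int\eta^2G^\beta\tx e\dx\le c\int\beta^2\eta^2G^{\alpha-2}|\nabla G|_A^2+G^\alpha|\nabla\eta|_A^2\dx .
$$
Now \eqref{c2} follows from \eqref{c1}.
\end{proof}

\subsection{Bounded minimizers: proof of Theorem \ref{bdd}}\label{sbdd}
The following estimate holds for all exponents $2\le p<q<\infty$.

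\begin{proposition}\label{weight}
Let $|v|\le M$ in $B_1$, where $M\ge1$, and set $\lambda:=q(q+2)/4$. Then
\begin{equation}\label{w}
\int_{B_{3/4}}Gb^{q+2}+G^{1+2/q}b^{q-2}\dx\le cM^{2\lambda}\int_{B_1}G\dx .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{p3},
\begin{equation}\label{gain}
G^{1+2/q}b^{q-2}\lesssim Gb^{q+2-4/q},
\end{equation}
so only the first term in \eqref{w} has to be estimated. Let $\zeta$ be a cut-off for $(3/4,7/8)$, and put $\eta:=\zeta^\lambda$ and $X:=\eta^2b^{q+2}$. We test \eqref{els} with $vX$. Since $G\le1+\langle\sigma,\nabla v\rangle$ and $|\sigma|\le b^{q-1}$, we get
\begin{equation}\label{w1}
\int GX\dx\le\int X\dx+2M\int\eta|\nabla\eta|b^{2q+1}\dx+M\int\eta^2|\langle\sigma,\nabla b^{q+2}\rangle|\dx=:\mathrm{(I)}+\mathrm{(II)}+\mathrm{(III)}.
\end{equation}
We have $b^q\lesssim G$, $b\ge1$ and $(q+2)/(2\lambda)=2/q\le1$. Therefore
$$
\mathrm{(I)}+\mathrm{(II)}\le cM\int G\zeta^{2\lambda-1}b^{q+1}\dx\le cM\int GX^{1-\frac1{2\lambda}}\dx .
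$$
For (III) we use $\ell_1(\sigma)=b^{q-1}$ and the second identity in \eqref{id}:
$$
|\langle\sigma,\nabla b^{q+2}\rangle|=\frac{q+2}{q-1}\,\frac{b^{q+2}}{\ell_1(\sigma)^2}\,|\langle\sigma,A\nabla G\rangle|\le cb^{4-q}|\sigma|_A|\nabla G|_A\le cb^{\frac{q+4}2}|\nabla G|_A .
$$
We apply Young's inequality and $b^2\lesssim G^{2/q}$, then \eqref{c1} with $\alpha=1+2/q$, and finally \eqref{gain}:
\begin{align*}
\mathrm{(III)}&\le\frac14\int GX\dx+cM^2\int\eta^2G^{2/q-1}|\nabla G|_A^2\dx\\
&\le\frac14\int GX\dx+cM^2\int G\zeta^{2\lambda-2}b^{q+2-4/q}\dx=\frac14\int GX\dx+cM^2\int GX^{1-\frac1\lambda}\dx .
\end{align*}
By Young's inequality, $cMX^{1-1/(2\lambda)}+cM^2X^{1-1/\lambda}\le X/4+cM^{2\lambda}$. Inserting these bounds in \eqref{w1} and absorbing gives $\int GX\dx\le cM^{2\lambda}\int_{B_1}G\dx$.
\end{proof}

Let now $u$ be a locally bounded local minimizer, and let $2B\Subset\Omega$. After scaling and subtracting a constant, $B=B_1$ and $|u|\le M:=1+\osc_{B_2}u$ in $B_2$. Then $|\tilde u_j|\le M$ in $B_1$. Truncating $u_j$ at the levels $\pm M$ preserves its boundary values, and does not increase $\F_j$ because $F_j\ge0=F_j(0)$. By uniqueness, $|u_j|\le M$. Hence \eqref{w} holds for every $u_j$, and by \eqref{conv} its right-hand side converges to $cM^{2\lambda}\int_{B_1}1+F(\nabla u)\dx$.

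Fatou's lemma gives $F(\nabla u)|F'(\nabla u)|^{(q+2)/(q-1)}\in\LL^1(B_{3/4})$. Since $b_j^{q-2}|\nabla u_j|^2\lesssim G_jb_j^{q+2}$, inequalities \eqref{cac} and \eqref{w} bound $\tx H_j(1/2)$ uniformly in $j$. Lemma \ref{limit} yields \eqref{concl}, and Theorem \ref{bdd} is proved. \qed

\subsection{From boundedness to Lipschitz bounds}

\begin{proposition}\label{lipa}
Assume \eqref{pq}, and let $|v|\le M$ in $B_1$, where $M\ge1$. Then
$$
\nr{G}_{\LL^\infty(B_{1/4})}\le c\Big(M+\int_{B_1}G\dx\Big)^{\tx a},\qquad\tx a\equiv\tx a(n,p,q).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: higher integrability.} Put
$$
\tx I(\alpha,\rr):=\int_{B_\rr}G^\alpha b^{q-2}\dx,\qquad\chi:=\frac{1+\delta}{1-\delta}.
$$
For $n\ge3$, condition \eqref{pq} is equivalent to $\chi\le n/(n-2)$. So $\WW^{1,2}$ embeds into $\LL^{2\chi}$ on balls, in every dimension $n\ge2$.

Let $\alpha\ge1+2/q$, $1/2\le s<t\le3/4$, and $f:=U^{\alpha+1-2/p}$. By \eqref{p1}, \eqref{p3} and \eqref{grad},
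$$
f^2=U^{2\alpha}U^{2-4/p}\le c_\alpha G^\alpha b^{q-2},\qquad|\nabla f|^2\le c_\alpha G^{\alpha-2/p}\,\tx e,
$$
where $c_\alpha$ denotes constants depending on $(\data,\alpha)$. Sobolev's inequality and \eqref{c2} give
\begin{equation}\label{sob}
\int_{B_s}U^{2\chi(\alpha+1-2/p)}\dx\le c_\alpha\Big(\frac{\tx I(\alpha,t)}{(t-s)^2}\Big)^\chi .
\end{equation}
Since $\alpha\ge2/p+2/q$, a direct computation shows that
$$
\chi\Big(\alpha+1-\frac2p\Big)-\Big((1+\delta)\alpha+1-\frac2q\Big)=\frac\delta{1-\delta}\Big((1+\delta)\alpha-\frac2p-\frac2q\Big)\ge\frac{\delta^2\alpha}{1-\delta}\ge(1+\delta)\delta^2\alpha .
$$
With $\tilde\alpha:=(1+\delta^2)\alpha$, it follows from \eqref{p1} that
$$
G^{\tilde\alpha}b^{q-2}\le c_\alpha U^{2((1+\delta)\tilde\alpha+1-2/q)}\le c_\alpha U^{2\chi(\alpha+1-2/p)}.
$$
Hence \eqref{sob} yields $\tx I((1+\delta^2)\alpha,s)\le c_\alpha(t-s)^{-2\chi}\,\tx I(\alpha,t)^\chi$. We start from the bound on $\tx I(1+2/q,3/4)$ in \eqref{w}. After a finite number of steps, depending only on $(n,p,q)$, we reach
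\begin{equation}\label{hi}
\int_{B_{1/2}}G^{\frac{n+4}2}\dx\le c\Big(M+\int_{B_1}G\dx\Big)^{\tx a}.
\end{equation}

\emph{Step 2: Moser's iteration.} Let $G_0:=1+\max_{|z|\le1}F(z)\le c$ and $g:=\max\{G,G_0\}$. On $\{G>G_0\}$ we have $|\nabla v|>1$, and so $A\ge\Lambda^{-1}\mathrm{Id}$. Since $b^{q-2}\lesssim G$, inequality \eqref{c1} gives
$$
\int\eta^2|\nabla g^{\alpha/2}|^2\dx\le c\int g^{\alpha+1}|\nabla\eta|^2\dx\qquad\text{for all }\alpha\ge2,
$$
with $c$ independent of $\alpha$. Let $\chi_0:=1+2/n$, $s_i:=(n+2)/2+\chi_0^i$, $\rr_i:=1/4+2^{-i-2}$ and $\tx N_i:=\int_{B_{\rr_i}}g^{s_i}\dx$. Then $s_i-1\ge2$ and $s_{i+1}=\chi_0(s_i-1)$. Choosing $\alpha=s_i-1$ and using Sobolev's inequality, we get $\tx N_{i+1}\le(c4^i\tx N_i)^{\chi_0}$. Therefore $\tx N_i^{1/\chi_0^i}\le c\,\tx N_0$ for all $i$. As $s_i/\chi_0^i\to1$, we conclude that $\nr{g}_{\LL^\infty(B_{1/4})}\le c\,\tx N_0$, and $\tx N_0$ is controlled by \eqref{hi}.
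\end{proof}

\subsection{Proof of Theorem \ref{scat}}
It remains to show that minimizers are locally bounded under \eqref{pq}. The theorem of Hirsch \& Sch\"affner \cite{hs} assumes $F(2z)\lesssim1+F(z)$, which is not among our hypotheses. We adapt their argument, using the bound $|F'|^{q'}\lesssim1+F$ instead.

\begin{lemma}\label{dg}
Assume \eqref{pq}, and put $\tx J(k,\rr):=\int_{B_\rr\cap\{v>k\}}G+(v-k)^p\dx$. There is $\e_1\equiv\e_1(\data)>0$ such that $\tx J(k_0,1)\le\e_1$ implies $v\le k_0+1$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $1/2\le s<t\le1$ and $k-1\le l<k$. Let $\eta$ be the cut-off for $(s,t)$ given by Lemma \ref{cut}(a) for $g=|\sigma|\mathbf 1_{\{v>k\}}$ and $w=(v-k)_+$. We test \eqref{els} with $\eta w$. By \eqref{p1},
$$
\int_{B_s\cap\{v>k\}}(G-1)\dx\le\int gw|\nabla\eta|\dx\le\frac{c\,\tx J(k,t)^{1+\delta}}{(t-s)^{1+\delta}}\le\frac{c\,\tx J(l,t)^{1+\delta}}{(t-s)^2}.
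$$
Since $1+\delta\le n/(n-1)$, the space $\WW^{1,p}(B_t)$ embeds into $\LL^{p(1+\delta)}(B_t)$. Thus
$$
\int_{B_s\cap\{v>k\}}1+(v-k)^p\dx\le2\int_{B_t}\Big(\frac{(v-l)_+}{k-l}\Big)^{p(1+\delta)}\dx\le\frac{c\,\tx J(l,t)^{1+\delta}}{(k-l)^{2p}}.
$$
The numbers $J_i:=\tx J(k_0+1-2^{-i},1/2+2^{-i-1})$ therefore satisfy $J_{i+1}\le c4^{pi}J_i^{1+\delta}$. By Lemma \ref{iter}(b) they tend to zero if $J_0$ is small enough, which proves the claim.
\end{proof}

Let $u$ be a local minimizer and $B\Subset\Omega$ a ball, rescaled to $B_1$. By \eqref{conv}, the functions $G_j+|u_j|^p$ are equi-integrable on $B_1$, and $|\{u_j>k\}|\to0$ as $k\to\infty$, uniformly in $j$. So there is $k_0\ge0$ with $\tx J_j(k_0,1)\le\e_1$ for all $j$. Lemma \ref{dg} gives $u_j\le k_0+1$ in $B_{1/2}$, and hence $u\le k_0+1$ there. The same argument, applied to $-u$ and $z\mapsto F(-z)$, gives a lower bound. Thus $u\in\LL^\infty_{\loc}(\Omega)$.

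Finally, let $2B\Subset\Omega$ and normalize $u$ as in Section \ref{sbdd}, so that $|u_j|\le M=1+\osc_{B_2}u$. We apply Proposition \ref{lipa} to $u_j$, use $|\nabla u_j|\lesssim G_j$, and let $j\to\infty$ by means of \eqref{conv}. Scaling back gives \eqref{lip}. \qed

\end{document}
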